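\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\DeclareMathOperator{\rk}{rk}

\begin{document}

\title[Groups without computable $p$-basic trees]{Computable abelian $p$-groups without computable $p$-basic trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Every countable abelian $p$-group can be presented by a tree, called a $p$-basic tree. Ash, Knight, and Oates showed that a computable reduced abelian $p$-group of length less than $\omega^2$ has a computable $p$-basic tree. We show that this fails at length $\omega^2$, which answers the question whether every computable reduced abelian $p$-group has such a tree. Moreover, for every computable ordinal $\alpha$ there is a computable reduced abelian $p$-group with no $\Delta^0_\alpha$ $p$-basic tree, and no Borel map assigns $p$-basic trees to reduced groups. We also show that the index set of the groups with a computable $p$-basic tree is $\Sigma^1_1$-complete.
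\end{abstract}

\maketitle

\section{Introduction}

A structure theorem often lets us replace an algebraic object by a combinatorial one. The replacement is useful in computable algebra as long as it preserves computability. Countable abelian $p$-groups are a classical example. Ulm's theorem classifies them by numerical invariants, and the work of Crawley and Hales~\cite{CH} and Rogers~\cite{Rog} shows that each of them is presented by a tree, in the following sense.

\begin{definition}\label{def:tree}
Let $T\subseteq\omega^{<\omega}$ be a nonempty tree. The abelian group $G(T)$ is generated by the nodes of $T$, subject to the relations that the root is $0$ and that $p\sigma$ is the parent of $\sigma$ for every other node $\sigma$. We call $T$ a \emph{$p$-basic tree} for a group $G$ if $G(T)\cong G$.
\end{definition}

If $T$ is computable, then $G(T)$ has a computable copy, and this is the usual way of building computable $p$-groups. Khisamiev (see~\cite{Khi}) and, independently, Ash, Knight, and Oates~\cite{AKO} described the computable reduced abelian $p$-groups of length less than $\omega^2$ by means of limitwise monotonic functions. The proof in~\cite{AKO} builds a tree, so all these groups have computable $p$-basic trees. The question whether \emph{every} computable reduced abelian $p$-group has a computable $p$-basic tree goes back to that work; see~\cite{Mel,DMN} for background. To our knowledge it has remained open. The closest result is due to Downey, Melnikov, and Ng~\cite{DMN}. They built a computable reduced group of length $\omega^2$ whose limitwise monotonic functions cannot be found uniformly. Their construction also proceeds through $p$-basic trees.

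In this article we give a negative answer, already at length $\omega^2$. Definition~\ref{def:tree} puts no bound on the complexity of the isomorphism, so no computable copy of our group is generated by a c.e.\ $p$-basic tree. We also show that no fixed level of the hyperarithmetical hierarchy provides trees for all computable reduced groups.

Our jump inversion has an analogue in the study of bi-embeddable categoricity by Bazhenov, Fokina, Rossegger, and San Mauro~\cite{BFRS}. Building on~\cite{AK90,CFS}, they invert jumps with pairs of well-orders. The outcome of a question is then recorded by an ordinal, and this ordinal constrains arbitrary embeddings. We record outcomes by ordinals which constrain heights in a group, even when its relations do not form a tree. As in their treatment of limit ordinals, we use infinitely many levels of jump inversion in one structure. A recent account of jump inversion can be found in~\cite{HT}.

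\section{Examples of groups without computable $p$-basic trees}\label{sec:main}

Fix a prime $p$. From now on, all groups are countable abelian $p$-groups. The main results of this section are the following.

\begin{theorem}\label{thm:main}
There is a computable reduced group of length $\omega^2$ that has no computable $p$-basic tree.
\end{theorem}

\begin{theorem}\label{thm:hyp}
For every computable ordinal $\alpha$ there is a computable reduced group that has no $\Delta^0_\alpha$ $p$-basic tree.
\end{theorem}

The proofs rest on one difference between trees and groups. In a tree, the smaller of the ranks of two siblings is always the position of a nonzero Ulm invariant. This lets us defeat a given tree by forbidding at most two positions, each approximated monotonically. A group can evade two such approximations uniformly, at the price of some unwanted elements of infinite height and order at most $p^2$. We defeat the $n$th tree at heights between $\omega n$ and $\omega(n+1)$, and the next Ulm factor absorbs the unwanted elements.

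We first fix some notation. Let $p^0G=G$ and $p^{\gamma+1}G=p(p^\gamma G)$, with intersections at limits. The elements of $p^\gamma G\setminus p^{\gamma+1}G$ have \emph{height} $\gamma$. The group is \emph{reduced} if some $p^\gamma G$ is $0$, and the least such $\gamma$ is its \emph{length}. The \emph{Ulm invariants} are
\[
u_G(\gamma)=\dim_{\mathbb F_p}\,(p^\gamma G)[p]\,/\,(p^{\gamma+1}G)[p],
\]
where $A[n]=\{x\in A: nx=0\}$. They are additive on direct sums and satisfy $u_G(\gamma+\delta)=u_{p^\gamma G}(\delta)$. By Ulm's theorem, these invariants and the rank of the divisible part determine $G$ up to isomorphism.

We write $G^{(\omega)}$ for the direct sum of $\omega$ copies of $G$. The cyclic group $C_k$ of order $p^{k+1}$ is said to have \emph{type} $k$. For finite $G$, the number of summands of type $k$ in a cyclic decomposition is $u_G(k)$. For any $G$ and $k<\omega$, we have $u_G(k)=0$ iff $(p^kG)[p]\subseteq p^{k+1}G$. Hence, for a chain $G_0\subseteq G_1\subseteq\cdots$,
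\begin{equation}\label{eq:union}
u_{G_s}(k)=0\text{ for all large }s\quad\Longrightarrow\quad u_{\bigcup_s G_s}(k)=0.
\end{equation}

An $X$-computable group will be given by an $X$-computable sequence of finite groups and embeddings. If the union is infinite, this uniformly gives a copy with domain $\omega$. A construction is \emph{uniform} if an index for its output is computable from indices and ordinal notations for its input, independently of the oracle. We index the hyperarithmetical hierarchy as in~\cite{AK00}. For $\beta\geq1$, let $J^X_\beta$ be a complete $\Pi^0_{2\beta}(X)$ set. The sets c.e.\ in $J_\beta^X$ are the $\Sigma^0_{2\beta+1}(X)$ sets, and $J^X_1\equiv_T X''$.

The \emph{rank} of a node in a tree is $\rk\sigma=\sup\{\rk\tau+1:\tau\text{ is a child of }\sigma\}$. Nodes on infinite paths have rank $\infty$. By convention, $\infty$ is greater than every ordinal and than itself. Every $X$-c.e.\ tree is isomorphic to an $X$-computable tree, obtained by tagging nodes with the stages at which they appear.

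We need two elementary lemmas on presentations. For trees they are standard; see~\cite{CH,Rog}.

\begin{lemma}\label{lem:normal}
Let $Y$ be a list of generators of length at most $\omega$. For $y\in Y$, let $w_y$ be an integer combination of earlier generators, and let $L=\langle Y\mid py=w_y\rangle$. Call $Y'\subseteq Y$ closed if $w_y$ involves only generators from $Y'$ whenever $y\in Y'$.
\begin{enumerate}
\item Every element of $L$ has a unique normal form $\sum c_yy$ with $0\leq c_y<p$. The subgroup generated by a closed set $Y'$ consists of the normal forms on $Y'$, and is presented by the relations for $y\in Y'$.
\item Suppose that $v$ assigns an ordinal or $\infty$ to each generator, and that $v(z)>v(y)$ whenever $z$ occurs in $w_y$. Then $p^\gamma L\subseteq\langle y: v(y)\geq\gamma\rangle$.
\end{enumerate}
\end{lemma}

\begin{proof}
Applying the relations from the last generator downwards puts any combination into normal form, without leaving a closed set. The matrix of the first $n$ relations is triangular with determinant $p^n$. Thus they present a group of order $p^n$, in which the $p^n$ normal forms must be distinct. Since $L$ is the direct limit of these groups, (1) follows.

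For (2), let $L_\gamma=\langle y:v(y)\geq\gamma\rangle$. The hypothesis gives $pL_\gamma\subseteq L_{\gamma+1}$. The generating sets are closed, so by (1) we have $L_\lambda=\bigcap_{\gamma<\lambda}L_\gamma$ at limits. Now use induction on $\gamma$.
\end{proof}

For a nonempty tree $T$, let $T^{[\gamma]}$ consist of the root and all nodes of rank at least $\gamma$.

\begin{lemma}\label{lem:trees}
Let $T$ be a nonempty tree.
\begin{enumerate}
\item $p^\gamma G(T)$ is generated by $T^{[\gamma]}$ and is isomorphic to $G(T^{[\gamma]})$. In particular, $G(T)$ is reduced iff $T$ is well-founded.
\item If $T$ is well-founded and $\sigma\neq\tau$ are siblings, then $u_{G(T)}(\min(\rk\sigma,\rk\tau))\neq0$.
\item If $T$ is $X$-c.e.\ and $\beta\geq 1$ is computable, then $T^{[\omega\beta]}$ is $\Pi^0_{2\beta}(X)$, uniformly.
\end{enumerate}
\end{lemma}

\begin{proof}
By induction, nodes of rank at least $\gamma$ lie in $p^\gamma G(T)$. Lemma~\ref{lem:normal}, applied to the non-root nodes with $v=\rk$, gives the rest of (1).

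For (2), the element $\sigma-\tau$ has order $p$. Its normal form is $\sigma+(p-1)\tau$ plus a combination of proper initial segments of $\tau$. By (1), its height is $\min(\rk\sigma,\rk\tau)$.

For (3), note that $\rk\sigma\geq\omega(\beta+1)$ iff for every $k$ the node $\sigma$ has an extension of length $|\sigma|+k$ and rank at least $\omega\beta$. The claim follows by effective transfinite recursion.
\end{proof}

\subsection{Jump inversion for groups}

One of the pairs used in~\cite{BFRS}, due to Ash and Knight~\cite{AK90}, turns a $\Pi^0_{2\beta}$ statement into $\omega^\beta\cdot(1+\eta)$ if it is true, and into an ordinal below $\omega^\beta$ if it is false. We need the analogue for ranks, with a unique infinite path in the true case. The recursion is of a familiar kind (compare~\cite{HW,GM}), and we include it to keep track of uniqueness. Call a tree \emph{$\beta$-sharp} if each of its nodes has rank $\infty$ or rank less than $\omega\beta$.

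We use the fact that a $\Sigma^0_{2\beta+1}(X)$ statement can be written uniformly as $\exists j\,Q(j)$, where $Q$ is $\Pi^0_{2\beta}(X)$ and has at most one witness. For $\beta=0$, take the least witness. For $\beta\geq1$, write $\neg Q(j)$ as $\exists t\,Q'(j,t)$ with $Q'$ in $\Delta^0_{2\beta}(X)$. The new witness is the pair $(j,t)$ such that $Q(j)$ holds and $t$ is least with $(\forall j'<j)(\exists t'<t)\,Q'(j',t')$.

\begin{lemma}\label{lem:pairs}
Let $\beta$ be a computable ordinal and $P$ a $\Pi^0_{2\beta}(X)$ set. Uniformly, there is an $X$-computable sequence of $\beta$-sharp trees $R_n$ such that $R_n$ has exactly one infinite path if $n\in P$, and none otherwise. The trees are nonempty if $\beta\geq1$.
\end{lemma}

\begin{proof}
We use two operations on sequences of trees. The tree $\bigvee_iS_i$ consists of a root and the strings $i{}^\frown\sigma$ with $\sigma\in S_i$. If all $S_i$ are $\beta$-sharp, then its root has rank $\infty$ or rank at most $\omega\beta$, so it is $(\beta+1)$-sharp.

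For nonempty $S_i$, the nodes of $\bigwedge_iS_i$ at level $k$ are the tuples $(\sigma_0,\dots,\sigma_{k-1})$ with $\sigma_i\in S_i$ and $|\sigma_i|=k-i$. They are ordered by coordinatewise extension, where $\sigma_i$ is taken to be the root for $i\geq k$. The infinite paths correspond bijectively to sequences consisting of one infinite path from each $S_i$. If a node lies on no infinite path, then one of its coordinates $\sigma_i$ lies on none, and the node has rank at most $\rk\sigma_i+i$. So $\bigwedge$ preserves $\beta$-sharpness for $\beta\geq1$.

We now use effective transfinite recursion. For $\beta=0$, the set $P$ is $X$-computable. Let $R_n$ be a single infinite path if $n\in P$, and empty otherwise. A $\Pi^0_{2\beta+2}(X)$ statement has the form $\forall i\,\exists j\,Q(i,j)$, with $Q$ in $\Pi^0_{2\beta}(X)$ and at most one $j$ for each $i$. If $S_{i,j}$ are the trees for $Q$, use $\bigwedge_i\bigvee_jS_{i,j}$. For limit $\beta$, the statement is an effective conjunction of $\Pi^0_{2\gamma_i}(X)$ statements with $1\leq\gamma_i<\beta$, and we apply $\bigwedge$ to their trees.
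\end{proof}

The next proposition does not require $H$ to be given by a tree.

\begin{proposition}\label{prop:inversion}
Let $\beta\geq1$ be a computable ordinal and $H$ an infinite $J^X_\beta$-computable group. Uniformly, there is an $X$-computable group $L$ with $p^{\omega\beta}L\cong H$.
\end{proposition}

\begin{proof}
Choose generators $h_0,h_1,\dots$ of $H$ as follows. Let $g$ be the first element outside $\langle h_i:i<j\rangle$, and let $h_j$ be the last of $g,pg,p^2g,\dots$ outside this subgroup. Then $\langle h_i:i<j\rangle$ has order $p^j$, and $H$ is presented by relations
\[
ph_j=\sum_{i<j}f(j)_i\,h_i,\qquad f(j)\in\{0,\dots,p-1\}^j.
\]
The function $f$ is $J^X_\beta$-computable. Write $f(j)=c$ as $\exists w\,Q(j,c,w)$, where $Q$ is $\Pi^0_{2\beta}(X)$ and witnesses are unique. Let $R_{j,c,w}$ be the trees given by Lemma~\ref{lem:pairs}, and put
\[
V_j=\bigvee_{(c,w)}R_{j,c,w},\qquad U=\bigwedge_jV_j.
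\]
Each $V_j$ has exactly one infinite path. Its root has rank $\infty$, so $V_j$ is $\beta$-sharp. Thus $U$ is $\beta$-sharp and has exactly one infinite path. The last coordinate of a node $\nu\in U$ at level $j+1$ names a pair $(c,w)$, and we write $c(\nu)=c$. If $\nu$ is on the path, then $c(\nu)=f(j)$.

Let $\Theta$ be the tree of finite decreasing sequences of ordinals below $\omega\beta$. For a non-root $\nu\in U$, let $W_\nu$ be the tree of pairs $(\mu,\theta)\in U\times\Theta$ such that $\mu$ extends $\nu$ and $|\theta|=|\mu|-|\nu|$. The rank of a pair is the minimum of the ranks of its coordinates. In particular, the root of $W_\nu$, which we call $y_\nu$, has rank $\min(\rk_U\nu,\omega\beta)$.

The generators of $L$ are the nodes of the trees $W_\nu$, taken disjointly. Multiplication by $p$ sends a non-root node to its parent. For $|\nu|=j+1$ we set
\[
py_\nu=\sum_{i<j}c(\nu)_i\,y_{\nu\upharpoonright(i+1)}.
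\]
We can enumerate these generators in an order as in Lemma~\ref{lem:normal}, so $L$ is $X$-computable. Let $v(y_\nu)=\rk_U\nu$, and let $v$ be the rank in $W_\nu$ on the other nodes of $W_\nu$. This function satisfies the hypothesis of Lemma~\ref{lem:normal}(2).

By sharpness, the generators with $v\geq\omega\beta$ are exactly the $y_\nu$ with $\nu$ on the path. They belong to $p^{\omega\beta}L$, because each has rank $\omega\beta$ in $W_\nu$. Hence they generate $p^{\omega\beta}L$. They form a closed set, and their relations are those of the $h_j$. Thus $p^{\omega\beta}L\cong H$.
\end{proof}

\subsection{Two counters}

\begin{definition}
An \emph{$X$-counter} is a nondecreasing $X$-computable sequence $(m_s)_{s\in\omega}$ of integers $m_s\geq2$. For a pair $\bar m=(m^0,m^1)$ of counters, let $Z(\bar m)$ be the set of those limits $\lim_s m^i_s$ that are finite.
\end{definition}

Diagonalizing by excluding a monotonically approximated value is a classical technique~\cite{Khi,KNS}. In the next lemma, two counters take turns in order to move down a tree.

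\begin{lemma}\label{lem:diag}
Given a nonempty $X$-c.e.\ tree $T$, we can uniformly find a pair $\bar m$ of $X$-counters with the following property. If $G(T)$ is reduced and has infinite length, then $u_{G(T)}(k)\neq0$ for some $k\in Z(\bar m)$.
\end{lemma}

\begin{proof}
Enumerate $T$ as an increasing union of finite trees $T_s$, and let $r_s$ be the rank function of $T_s$. Then $r_s(\sigma)$ is nondecreasing in $s$. It converges to $\rk\sigma$ if this rank is finite, and is unbounded otherwise.

Both counters start at $2$, and one of them is called \emph{active}. We also keep a current node $\sigma$, initially the root. At stage $s$, check whether $T_s$ contains distinct siblings $\sigma',\tau'$ properly extending $\sigma$ such that $\min(r_s(\sigma'),r_s(\tau'))$ is at least the value of the inactive counter. If so, \emph{switch}: exchange the roles of the counters, and let $(\sigma,\tau)$ be the first such pair. Then, provided that some switch has occurred, give the active counter the value $\min(r_s(\sigma),r_s(\tau))$. All other values stay unchanged. Both sequences are nondecreasing.

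Suppose that $G(T)$ is reduced and has infinite length. Then $T$ is well-founded and its root has infinite rank. Each switch properly extends $\sigma$, so there is a final current node $\sigma$. From then on the inactive counter is constant.

If $\rk\sigma\geq\omega$, then some $\rho\supseteq\sigma$ has rank exactly $\omega$. The children of $\rho$ have unbounded finite ranks, so two of them would cause another switch. Thus $\rk\sigma$ is finite. In particular, $\sigma$ is not the root, and $\tau$ is defined. The active counter converges to the finite number $\min(\rk\sigma,\rk\tau)$, and Lemma~\ref{lem:trees}(2) applies.
\end{proof}

We now show that groups can evade any two counters. We begin by extending a finite group.

\begin{lemma}\label{lem:absorb}
Let $\bar m$ be a pair of $X$-counters, $F$ a finite group, and $s_0\in\omega$. Uniformly, there is an $X$-computable chain of finite groups, starting with $F$, whose union $A=A(F,s_0)$ satisfies the following.
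\begin{enumerate}
\item $u_A(k)=0$ for all $k\in Z(\bar m)$.
\item $p^{\omega+2}A=0$.
\item If $u_F(m^i_s)=0$ for both $i$ and all $s\geq s_0$, then $A=F$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $a_s=\min(m^0_s,m^1_s)$ and $b_s=\max(m^0_s,m^1_s)$. We maintain a decomposition of the current group into cyclic summands. At stage $s\geq s_0$ we \emph{split} every summand $\langle g\rangle$ whose type $k$ lies in $\{a_s,b_s\}$. To do so, let $k^+$ and $k^-$ be the nearest integers above and below $k$ that are not in $\{a_s,b_s\}$. Note that $k^-\geq1$. Replace $\langle g\rangle$ by $\langle g^+\rangle\oplus\langle g^-\rangle$, with summands of types $k^+$ and $k^-$, using the embedding
\[
g\longmapsto p^{k^+-k}g^++g^-.
\]
After stage $s$, no summand has type $a_s$ or $b_s$. So (1) follows from \eqref{eq:union}, and (3) is clear.

For (2), observe that different summands are extended independently. The decomposition at any stage therefore extends to a direct decomposition of $A$. Consequently, if an element of the current group lies in $p^\omega A$, then so do all its components. Also, a summand that is never split is a finite direct summand of $A$, and so meets $p^\omega A$ trivially. This applies to every summand of type less than $a_s$ that is present after stage $s$.

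It thus suffices to show that $p^2x=0$ whenever $x\in\langle g\rangle\cap p^\omega A$ and $\langle g\rangle$ is split at some stage $s$. Let $k$ be the type of $\langle g\rangle$, and let $x^-\in p^\omega A$ be the component of $x$ in $\langle g^-\rangle$. By the form of the embedding,
\[
p^ex^-=0\quad\Longrightarrow\quad p^{e+k-k^-}x=0.
\]
There are three cases.
\begin{enumerate}
\item[(i)] $k=a_s$. Then $k^-=k-1<a_s$. So $x^-=0$ and $px=0$.
\item[(ii)] $k=b_s=a_s+1$. Then $k^-=k-2<a_s$. So $x^-=0$ and $p^2x=0$.
\item[(iii)] $k=b_s>a_s+1$. Then $k^-=k-1<b_t$ for all $t\geq s$. Either $\langle g^-\rangle$ is never split, or it is split as in case~(i). In both cases $px^-=0$, and so $p^2x=0$.\qedhere
\end{enumerate}
\end{proof}

\begin{lemma}\label{lem:large}
Given an $X$-computable group $L$ and $N\in\omega$, we can uniformly find an $X$-computable chain of finite groups $0=F_0\subseteq F_1\subseteq\cdots$ such that all cyclic summands of every $F_t$ have type greater than $N$, and $p^\omega(\bigcup_tF_t)\cong p^\omega L$.
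\end{lemma}

\begin{proof}
Write $L=\bigcup_tL_t$ with $L_t$ finite. Let $D=\mathbb Z(p^\infty)^{(\omega)}$, and let $D_r$ be the sum of its first $r$ summands. An embedding $L_t\to D_r$ extends to a homomorphism $L_{t+1}\to D_r$ by divisibility. Adding an embedding of $L_{t+1}/L_t$ into new summands makes the extension injective. By searching for such extensions, we may assume that $L_t\subseteq D_{r_t}$ for an increasing $X$-computable sequence $(r_t)$. Put
\[
F_{t+1}=\{d\in D_{r_t}:p^{N+2}d\in L_t\}.
\]
This finite group contains $D_{r_t}[p^{N+2}]$, so its elements of order $p$ have height greater than $N$. Moreover, $p^{N+2}\bigcup_tF_t=L$, which gives the last assertion.
\end{proof}

\begin{proposition}\label{prop:step}
Let $\bar m$ be a pair of $X$-counters and $H$ an infinite $X''$-computable group. Uniformly, there is an $X$-computable group $K$ such that
\begin{enumerate}
\item for $k<\omega$, $u_K(k)=0$ if $k\in Z(\bar m)$, and $u_K(k)=\aleph_0$ otherwise;
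\item $p^\omega K\cong H^{(\omega)}\oplus E$ for some group $E$ with $p^2E=0$.
\end{enumerate}
\end{proposition}

\begin{proof}
By Proposition~\ref{prop:inversion}, take an $X$-computable $L$ with $p^\omega L\cong H$. For each $I\subseteq\{0,1\}$ and $N\in\omega$ we build a group $K_{I,N}$. Its construction guesses that the counters in $I$ are unbounded and that the others never exceed $N$.

Let $(F_t)$ be the chain given by Lemma~\ref{lem:large} for $L$ and $N$, and start with $F_0$. Suppose that at stage $s$ the current group is $F_t$.
\begin{itemize}
\item If $m^i_s>N$ for some $i\notin I$, abandon the chain and build $A(F_t,s)$ from now on.
\item Otherwise, pass to $F_{t+1}$ if all its cyclic summands have type less than $m^i_s$ for every $i\in I$. If they do not, keep $F_t$.
\end{itemize}

We claim that $u_{K_{I,N}}(k)=0$ whenever $k=\lim_sm^i_s$ is finite. If the chain is abandoned, this is Lemma~\ref{lem:absorb}(1). Suppose it is not. If $i\notin I$, then $k\leq N$, and all types that occur are greater than $k$. If $i\in I$, then all types that occur are less than $k$. The claim follows from \eqref{eq:union}.

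If the chain is abandoned, then $p^{\omega+2}K_{I,N}=0$. If we keep some $F_t$ forever, then $p^\omega K_{I,N}=0$. In the remaining case, $p^\omega K_{I,N}\cong H$. This last case occurs for every correct guess, and infinitely many guesses are correct. Now let
\[
K=\bigoplus_{I,N}K_{I,N}\ \oplus\ \bigoplus_{k,s\in\omega}A(C_k,s).
\]
Then (2) holds, and $u_K$ vanishes on $Z(\bar m)$. If $k\notin Z(\bar m)$, then $A(C_k,s)=C_k$ for all large $s$, so $u_K(k)=\aleph_0$.
\end{proof}

The group $E$ has nonzero invariants only at $0$ and $1$, and counters never take these values. We can therefore iterate the construction.

\begin{proposition}\label{prop:exist}
Suppose that $\bar m_n$ is a pair of $X^{(2n)}$-counters, with indices computable from $n$. Uniformly, there is an $X$-computable reduced group $G$ of length $\omega^2$ such that, for all $n,k<\omega$,
\[
u_G(\omega n+k)=\begin{cases}0&\text{if }k\in Z(\bar m_n),\\ \aleph_0&\text{otherwise.}\end{cases}
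\]
\end{proposition}

\begin{proof}
Fix $r\in\omega$ and put $H^r_{r+1}=C_0^{(\omega)}$. For $j=r,r-1,\dots,0$, apply Proposition~\ref{prop:step} with oracle $X^{(2j)}$ to $\bar m_j$ and $H^r_{j+1}$. This gives an infinite $X^{(2j)}$-computable group $H^r_j$ with
\[
p^\omega H^r_j\cong(H^r_{j+1})^{(\omega)}\oplus E^r_j,\qquad p^2E^r_j=0.
\]
By downward induction on $j$, we have $p^{\omega(r+1-j)+2}H^r_j=0$. By the same induction, for $j\leq n\leq r$ the invariant of $H^r_j$ at $\omega(n-j)+k$ is $0$ if $k\in Z(\bar m_n)$, and $\aleph_0$ otherwise. Here we use that $0,1\notin Z(\bar m_{j+1})$, so $E^r_j$ does not affect any prescribed zero.

The groups $H^r_0$ are reduced and uniformly $X$-computable. Let $G=\bigoplus_rH^r_0$. At position $\omega n+k$, the summands with $r\geq n$ have the required invariant. The summands with $r<n$ can contribute only if $k\leq1$, where the required invariant is $\aleph_0$.
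\end{proof}

\subsection{Proofs of the theorems}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We prove a uniform relativization: for every $X$ there is an $X$-computable reduced group $G^X$ of length $\omega^2$, with an index independent of $X$, that has no $X$-c.e.\ $p$-basic tree.

Let $(T_n)_{n\in\omega}$ be an effective list of the nonempty $X$-c.e.\ trees. By Lemma~\ref{lem:trees}(3), $T_n^{[\omega n]}$ is c.e.\ in $X^{(2n)}$, uniformly in $n$. Let $\bar m_n$ be the pair of $X^{(2n)}$-counters that Lemma~\ref{lem:diag} assigns to this tree. Let $G^X$ be the group given by Proposition~\ref{prop:exist}.

Suppose that $G(T_n)\cong G^X$. Then $G(T_n^{[\omega n]})\cong p^{\omega n}G^X$ is reduced and has infinite length. By Lemma~\ref{lem:diag}, $u_{G^X}(\omega n+k)\neq0$ for some $k\in Z(\bar m_n)$. This contradicts the choice of $G^X$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hyp}]
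Let $\beta\geq1$ be computable, and write $J_\beta$ for $J^\emptyset_\beta$. Proposition~\ref{prop:inversion} gives, uniformly in a notation for $\beta$, a computable group $M_\beta$ with
\[
p^{\omega\beta}M_\beta\cong G^{J_\beta}.
\]
This group is reduced and has length $\omega\beta+\omega^2$.

Let $Y$ be such that every $\Pi^0_{2\beta}(Y)$ set is c.e.\ in $J_\beta$. Then no group $M$ with $p^{\omega\beta}M\cong G^{J_\beta}$ has a $Y$-computable $p$-basic tree $T$. Indeed, by Lemma~\ref{lem:trees}, $T^{[\omega\beta]}$ would be a $J_\beta$-c.e.\ $p$-basic tree for $G^{J_\beta}$.

Given $\alpha$, take $\beta=\omega^{\alpha+1}$, so that $\alpha+2\beta=2\beta$. If $Y$ is $\Delta^0_\alpha$, then every $\Sigma^0_{2\beta+1}(Y)$ set is $\Sigma^0_{\alpha+2\beta+1}$, and hence c.e.\ in $J_\beta$. Thus $M_\beta$ has no $\Delta^0_\alpha$ $p$-basic tree.
\end{proof}

In particular, $M_1$ has length $\omega^2$ and no $p$-basic tree of low$_2$ degree. The group $M_\omega$ has length $\omega^2\cdot2$ and no arithmetical $p$-basic tree.

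\begin{cor}
No Borel map from the space of abelian $p$-groups with domain $\omega$ to the space of trees sends every reduced group to a $p$-basic tree for it.
\end{cor}

\begin{proof}
For any Borel map there are an oracle $X$ and an $X$-computable ordinal $\alpha$ such that the map sends $X$-computable points to $\Delta^0_\alpha(X)$ points. Apply Theorem~\ref{thm:hyp} relative to $X$.
\end{proof}

\section{Monotone vs arbitrary approximations}

Each Ulm factor $p^{\omega n}G/p^{\omega(n+1)}G$ of the group in Theorem~\ref{thm:main} omits at most two types. One might suspect that this alone makes the group computable. We show that Proposition~\ref{prop:exist} fails without monotonicity, even if at most one type is omitted at each level.

\begin{proposition}
There are sequences $(m_{n,s})_{s\in\omega}$ of integers at least $2$, uniformly computable in $\emptyset^{(2n)}$ and with limits $m_n\in\omega\cup\{\infty\}$, such that no computable reduced group $G$ of length $\omega^2$ satisfies $u_G(\omega n+m_n)=0$ for all $n$ with $m_n<\infty$.
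\end{proposition}

\begin{proof}
List the computable groups as $(G_n)_{n\in\omega}$, treating a chain that stops as a finite group. The subgroup $B=p^{\omega n}G_n$ is uniformly c.e.\ in $\emptyset^{(2n)}$. Enumerate it as a union of finite groups $B_s$, and let $h_s$ and $h$ denote height in $B_s$ and $B$, respectively.

Search successively for $x_0,x_1,\ldots\in B$ such that $x_0$ has order $p$, $px_{i+1}=x_i$, and $h_s(x_i)\geq i+2$ at the stage $s$ when $x_i$ is chosen. Put $m_{n,s}=2$ until $x_0$ is found. If exactly $x_0,\dots,x_i$ have been chosen by stage $s$, let $j\leq i$ be greatest such that $j=0$ or $h_s(x_{j-1})>h_s(x_j)+1$. Put $m_{n,s}=h_s(x_j)\geq i+2$.

If $x_0$ is never found, then $m_n=2$ and $p^2B=0$. If all $x_i$ are found, then $m_n=\infty$ and $B$ is not reduced. In neither case is $G_n$ reduced of length $\omega^2$.

Otherwise there is a last $x_i$, and its height in $B$ is finite. Let $j\leq i$ be greatest such that $j=0$ or $h(x_{j-1})>h(x_j)+1$. The heights of $x_j,\dots,x_i$ are finite, so $m_{n,s}$ converges to $h(x_j)$. If $j=0$, then $x_j$ has order $p$. If $j>0$, choose $y$ with $py=x_{j-1}$ and $h(y)>h(x_j)$; then $x_j-y$ has order $p$ and height $h(x_j)$. In both cases $u_{G_n}(\omega n+m_n)\neq0$.
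\end{proof}

We do not obtain a description of all Ulm invariants of computable reduced groups of length $\omega^2$. Theorem~\ref{thm:main} shows that such a description must differ from the one for computable trees.

\section{Index sets}

In this section we show that having a computable $p$-basic tree is as complex as its definition allows. As in~\cite{BFRS}, we compare a well-founded outcome with a pseudo-well-founded one.

For a nonempty computable linear order $\mathcal L$, let $D(\mathcal L)$ be its tree of finite decreasing sequences, and put $F(\mathcal L)=G(D(\mathcal L))^{(\omega)}$. Joining $\omega$ copies of $D(\mathcal L)$ at the root gives a computable $p$-basic tree for $F(\mathcal L)$. If the predecessors of $a\in\mathcal L$ are well-ordered, then the rank of a node ending in $a$ is their order type; otherwise it is $\infty$. So for an ordinal $\lambda$, the group $F(\lambda)$ is reduced of length $\lambda$, and all its invariants below $\lambda$ are infinite.

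\begin{theorem}
The index set of the computable abelian $p$-groups that have a computable $p$-basic tree is $\Sigma^1_1$-complete.
\end{theorem}

\begin{proof}
The set is $\Sigma^1_1$ by Definition~\ref{def:tree}. Let $P$ be any $\Sigma^1_1$ set. We use two standard facts. First, there is a computable sequence of nonempty linear orders $\mathcal L_i$ such that $\mathcal L_i$ has type $\omega_1^{\mathrm{CK}}\cdot(1+\eta)$ if $i\in P$, and is a well-order otherwise~\cite{Har,GK}. Second, there is a computable function $g$ such that, whenever $\mathcal L_i$ is a well-order, $g(i)$ is a notation for an ordinal at least as large as its order type~\cite[Section~I.4]{Sac}.

Run the algorithm for $M_\beta$ with $g(i)$ in place of the notation for $\beta$. Add a finite group to the chain only after it and its embedding have been produced and checked. This defines a computable group $M(i)$ even if $g(i)$ is not a notation. Let $G_i=M(i)\oplus F(\mathcal L_i)$.

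Suppose that $i\notin P$, and let $g(i)$ denote $\beta$. Then $p^{\omega\beta}F(\mathcal L_i)=0$, so $p^{\omega\beta}G_i\cong G^{J_\beta}$. By the proof of Theorem~\ref{thm:hyp}, $G_i$ has no computable $p$-basic tree.

Suppose that $i\in P$. Then $F(\mathcal L_i)$ has a divisible part of infinite rank, and all its invariants below $\omega_1^{\mathrm{CK}}$ are infinite. The height of an element of $M(i)$ is the rank of the computable tree of its iterated preimages under multiplication by $p$. Hence $M(i)$ has no nonzero invariant at or above $\omega_1^{\mathrm{CK}}$. By Ulm's theorem, $G_i\cong F(\mathcal L_i)$, which has a computable $p$-basic tree.
\end{proof}

There is no hyperarithmetical criterion even for groups that are known to be reduced.

\begin{proposition}
No hyperarithmetical set separates the indices of computable reduced groups that have a computable $p$-basic tree from the indices of those that have none.
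\end{proposition}

\begin{proof}
Let $P$ be hyperarithmetical, say $P\leq_TJ_\beta$. Put $H_i=C_0^{(\omega)}$ if $i\in P$, and $H_i=G^{J_\beta}$ otherwise. These groups are uniformly $J_\beta$-computable. By Proposition~\ref{prop:inversion}, there are uniformly computable groups $L_i$ with $p^{\omega\beta}L_i\cong H_i$.

The groups $L_i\oplus F(\omega\beta)$ are reduced. If $i\in P$, the group is isomorphic to $F(\omega\beta+1)$ by Ulm's theorem, so it has a computable $p$-basic tree. If $i\notin P$, it has none, by the proof of Theorem~\ref{thm:hyp}. Thus any separating set computes every hyperarithmetical set.
\end{proof}

\end{document}
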